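\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A short proof of the trace theorems]{A short proof of the trace
theorems on Ahlfors regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trace theorem, Ahlfors regular set, Besov space,
Triebel--Lizorkin space, local polynomial approximation}
\subjclass[2020]{46E35}

\begin{abstract}
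We give a short, self-contained proof of the theorems of L.~Ihnatsyeva and
A.~V.~V\"ah\"akangas on the traces of Besov and Triebel--Lizorkin spaces of
arbitrary smoothness on $d$-sets, $n-1<d<n$. Restriction, extension and the
equivalence of norms all follow from a pointwise estimate for one series of
smooth functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\R^n$ be an Ahlfors $d$-regular set with $n-1<d<n$. This paper
concerns the trace identities
\begin{equation}\label{main}
B^\alpha_{pq}(\R^n)|_S=B^{\alpha-(n-d)/p}_{pq}(S),\qquad
F^\alpha_{pq}(\R^n)|_S=B^{\alpha-(n-d)/p}_{pp}(S),
\end{equation}
where $1\le p<\infty$, $1\le q\le\infty$ and $\alpha>(n-d)/p$. Each identity
means that the pointwise trace is a bounded operator between the two spaces
and has a bounded linear right inverse.

Traces on $d$-sets were first described by A.~Jonsson and H.~Wallin
\cite{JW}, in terms of jets. For $n$-sets, P.~Shvartsman \cite{Sh} gave a
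description by local polynomial approximations. L.~Ihnatsyeva and
A.~V.~V\"ah\"akangas \cite{IV} proved \eqref{main}, apart from a few endpoint
values of the parameters, with the spaces on $S$ defined in the latter way.
They also showed that these spaces do not depend on the degree of the
polynomials or on the exponent in which the approximation is measured.
Restriction, extension and the change of degree are handled there by three
separate arguments. These rely on a Whitney extension operator and several
lemmas about it from \cite{Sh}, on the porosity of $S$, on the Remez type
theorem of \cite{BB}, and on the fine continuity of Bessel potentials.

The work closest to ours in method is that of E.~Saksman and T.~Soto
\cite{SS}. They prove trace theorems in metric spaces for smoothness less
than one and for first order Sobolev spaces, using porosity and the theory
of hyperbolic fillings, see \cite{BSS}. Our series \eqref{series} is the
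inhomogeneous Euclidean form of theirs, with polynomials in place of mean
values. Telescoping local polynomial approximations is a classical device,
see R.~DeVore and V.~Popov \cite{DP}. So is reading traces off a
decomposition into smooth pieces, see M.~Frazier and B.~Jawerth \cite{FJ}
and, for closed sets, A.~Jonsson \cite{J}. Recently A.~Chikalov \cite{Ch} has
treated the larger class of $d$-thick sets, again for smoothness less than
one.

Our simplification is to build the series from a function on one regular set
$X$ and to measure its sum on another regular set $Y$. Taylor's formula gives
a pointwise estimate, Lemma \ref{pointwise}, which holds for every order of
smoothness and does not involve $Y$. The choices $(X,Y)=(\R^n,S)$,
$(S,\R^n)$ and $(S,S)$ then give restriction, extension and the equivalence
of norms. The same estimate shows that the pointwise traces exist. Both
Triebel--Lizorkin theorems need just one more ingredient, a Carleson-type
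inequality. We use no Whitney decomposition, porosity, capacity,
interpolation or density argument, and no theorem about Besov or
Triebel--Lizorkin spaces. Beyond elementary analysis, we quote only the
Lebesgue differentiation theorem, the Hardy--Littlewood maximal theorem and
the weak compactness of the probability measures on a cube.

Section \ref{prel_sec} contains the definitions and the Carleson-type
inequality. In Section \ref{besov_sec} we construct the series and prove the
main estimate, Theorem \ref{transfer}, together with the norm equivalence,
Theorem \ref{equiv}. The restriction half of \eqref{main} is in Section
\ref{restr_sec}, see Theorems \ref{restrB} and \ref{restrF}. The extension
half is in Section \ref{ext_sec}, see Proposition \ref{inverse} and Theorems
\ref{extB} and \ref{extF}. Section \ref{rem_sec} matches these statements
with those of \cite{IV}.

\section{Preliminaries}\label{prel_sec}

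\subsection{Notation}
Functions are real-valued. Cubes are closed and have sides parallel to the
axes. The cube with center $x$ and side length $2r$ is $Q(x,r)$, and
$Q_x^j:=Q(x,2^{-j})$. A cube $Q$ has side length $\ell(Q)$ and Lebesgue
measure $|Q|$. Its concentric dilate by the factor $t$ is $tQ$, and
\[
Q^*:=16Q.
\]
The dyadic cubes of side length $2^{-j}$ form the family $\cD_j$. For fixed
$j$, no point lies in more than $17^n$ of the cubes $Q^*$, $Q\in\cD_j$.

The polynomials of degree less than $k$ form the space $\cP_{k-1}$; thus
$\cP_{-1}=\{0\}$. A barred integral is a mean value. Throughout the paper
\[
1\le u\le p<\infty,\qquad 1\le q\le\infty,
\]
and the indices $i,j$ run over the non-negative integers. Constants $c$ may
depend on the sets and on the fixed parameters, but never on functions,
points, cubes, $i$ or $j$.

\subsection{Ahlfors regular sets}

\begin{dfn}
A non-empty closed set $X\subset\R^n$ is a \emph{$d$-set} if the restriction
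$\mu_X$ of the Hausdorff measure $\cH^d$ to $X$ satisfies
\begin{equation}\label{regular}
c^{-1}r^d\le\mu_X(Q(x,r))\le cr^d,\qquad x\in X,\quad 0<r\le1.
\end{equation}
We then write $d_X=d$, and call $X$ \emph{admissible} if $n-1<d_X\le n$.
\end{dfn}

The space $\R^n$ is admissible, and we normalize $\mu_{\R^n}$ to be Lebesgue
measure. The upper bound in \eqref{regular} extends to all $x\in\R^n$, as one
sees by splitting $Q(x,r)$ into $2^n$ equal cubes. We write
$L^p(X)=L^p(\mu_X)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^n)}$. If
$f\in L^1_{\rm loc}(X)$, the Lebesgue differentiation theorem
\cite[2.14--2.15]{Mat} and \eqref{regular} give
\begin{equation}\label{lebesgue}
\omega_j(x):=\fint_{Q_x^j}|f-f(x)|\,d\mu_X\longrightarrow0
\qquad\text{for $\mu_X$-a.e. }x.
\end{equation}

From now on $X$ and $Y$ are admissible sets, $S$ is a $d$-set with
$n-1<d<n$, and
\[
\theta:=(n-d)/p\in(0,1).
\]

\subsection{Function spaces}
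For an integer $k\ge0$ and a cube $Q$ with $\mu_X(Q)>0$, put
\[
\cE_k(f,Q)_{L^u(X)}:=\inf_{P\in\cP_{k-1}}
\bigg(\fint_Q|f-P|^u\,d\mu_X\bigg)^{1/u}.
\]
If $Y\subset X$, then
\begin{equation}\label{average}
\big\|\cE_0(h,Q(\cdot,2^{-j}))_{L^u(X)}\big\|_{L^p(Y)}
\le c2^{j(d_X-d_Y)/p}\|h\|_{L^p(X)}.
\end{equation}
Indeed, by H\"older's inequality and Fubini's theorem, the $p$th power of the
left side is at most $c2^{jd_X}\int|h(z)|^p\mu_Y(Q_z^j)\,d\mu_X(z)$.

For $s\in\R$ and $k\in\N$, define
\begin{align*}
\|f\|_{B^{s,k,u}_{pq}(X)}&:=\|f\|_{L^p(X)}+
\Big\|\Big(2^{js}\big\|\cE_k(f,Q(\cdot,2^{-j}))_{L^u(X)}\big\|_{L^p(X)}
\Big)_j\Big\|_{\ell^q},\\
\|f\|_{F^{s,k}_{pq}(\R^n)}&:=\|f\|_p+
\Big\|\,\big\|\big(2^{js}\cE_k(f,Q(\cdot,2^{-j}))_{L^1(\R^n)}\big)_j
\big\|_{\ell^q}\Big\|_p.
\end{align*}
When $0<s<k$, these norms define the Besov space $B^s_{pq}(X)$ and the
Triebel--Lizorkin space $F^s_{pq}(\R^n)$. They are the norms of \cite{IV} in
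discrete form. Integration over $0<r\le1$ against $dr/r$ gives equivalent
norms, because $\cE_k(f,Q(x,r))\le c\,\cE_k(f,Q(x,r'))$ for
$r\le r'\le\min\{2r,1\}$, and \eqref{average} controls the term $j=0$.
Directly from the definitions,
\begin{equation}\label{nested}
\|f\|_{B^{s,k,1}_{p\infty}(\R^n)}\le\|f\|_{F^{s,k}_{p\infty}(\R^n)}
\le\|f\|_{F^{s,k}_{pq}(\R^n)}\le\|f\|_{F^{s,k}_{p1}(\R^n)}.
\end{equation}

\subsection{A Carleson-type inequality}
The next lemma takes the place of porosity. It is a case of Carleson's
embedding inequality, and its proof is the usual one, cf.\
\cite[Chapter II]{Stein}.

\begin{lem}\label{carleson}
Let $w_Q:=\ell(Q)^{n-d}\mu_S(Q^*)$. Every measurable function
$G:\R^n\to[0,\infty]$ satisfies
\[
\sum_j\sum_{Q\in\cD_{j+4}}w_Q\inf_QG\le c\int_{\R^n}G\,dx.
\]
\end{lem}

\begin{proof}
In this proof $Q$ and $R$ are dyadic cubes of side length at most $1/16$. If
$Q\subset R$, then $Q^*\subset R^*$. Bounded overlap in each generation and
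the assumption $d<n$ give
\[
\sum_{Q\subset R}w_Q\le c\mu_S(R^*)\sum_i\big(2^{-i}\ell(R)\big)^{n-d}
\le c|R|.
\]
For $\lambda>0$, sum this over the maximal cubes $R$ with $\inf_RG>\lambda$.
Their interiors are disjoint, so
\[
\sum_{Q:\ \inf_QG>\lambda}w_Q\le c\,|\{G>\lambda\}|.
\]
Now integrate over $\lambda\in(0,\infty)$.
\end{proof}

\section{Besov spaces on $d$-sets}\label{besov_sec}

Most of the paper rests on the following theorem. No inclusion between $X$
and $Y$ is assumed in it.

\begin{thm}\label{transfer}
Let $X$ be admissible and $k\in\N$. There are linear maps $f\mapsto g_j$
from $L^1_{\rm loc}(X)$ to $C^\infty(\R^n)$ such that the series
\[
Tf=T_{k,X}f:=\sum_jg_j
\]
has the following properties.
\begin{itemize}
\item[i)] It is locally finite in $\R^n\setminus X$, and it converges to $f$
at $\mu_X$-almost every point.
\item[ii)] Let $Y$ be admissible, $m\in\N$, $0<t<m$ and $s=t+(d_X-d_Y)/p$.
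If $\|f\|_{B^{s,k,1}_{pq}(X)}$ is finite, then the series converges
$\mu_Y$-a.e.\ and
\[
\|Tf\|_{B^{t,m,u}_{pq}(Y)}\le c\|f\|_{B^{s,k,1}_{pq}(X)}.
\]
\end{itemize}
\end{thm}

\begin{thm}\label{equiv}
Let $X$ be admissible and $s>0$. The norms $\|\cdot\|_{B^{s,k,u}_{pq}(X)}$
with $k>s$ and $1\le u\le p$ are all equivalent.
\end{thm}

Both theorems are proved in Section \ref{norm_sec}. Until then we fix $X$,
$k$ and $f\in L^1_{\rm loc}(X)$, and work with the families
\[
\cF_j:=\{Q\in\cD_{j+4}:\ 2Q\cap X\ne\emptyset\}.
\]
If $Q\in\cF_j$, then $\ell(Q^*)=2^{-j}$, and $3Q$ contains a cube of side
length $\ell(Q)$ centered in $X$. Hence
\begin{equation}\label{size}
c^{-1}2^{-jd_X}\le\mu_X(3Q)\le\mu_X(Q^*)\le c2^{-jd_X},\qquad Q\in\cF_j.
\end{equation}

\subsection{Remez type inequality and projections}
The next lemma is a special case of a theorem of A.~Brudnyi and Yu.~Brudnyi
\cite{BB}. We need no information on the constant, so a compactness argument
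of a familiar kind suffices.

\begin{lem}\label{remez}
If $Q\in\cF_j$ and $P\in\cP_{k-1}$, then
$\max_{3Q}|P|\le c\fint_{3Q}|P|\,d\mu_X$.
\end{lem}

\begin{proof}
Rescale $3Q$ to $K=[0,1]^n$. By \eqref{regular} and \eqref{size}, the
normalized restriction of $\mu_X$ to $3Q$ becomes a probability measure $\nu$
on $K$ such that $\nu(U)\le C\ell(U)^{d_X}$ for all open cubes $U$. Here $C$
depends only on $X$. The set $\mathcal M$ of all probability measures on $K$
with this property is weakly compact, since $\nu\mapsto\nu(U)$ is lower
semicontinuous. Therefore the continuous function
$(\nu,P)\mapsto\int|P|\,d\nu$ attains its minimum on
\[
\mathcal M\times\{P\in\cP_{k-1}:\ \max\nolimits_K|P|=1\}.
\]
The zero set of a polynomial $P\ne0$ is covered by the finitely many smooth
hypersurfaces $\{\partial^\beta P=0,\ \nabla\partial^\beta P\ne0\}$. As
$d_X>n-1$, it is null for $\cH^{d_X}$, and hence for every
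$\nu\in\mathcal M$. So the minimum is positive.
\end{proof}

Let $Q\in\cF_j$. By Lemma \ref{remez}, the form $\int_{3Q}P_1P_2\,d\mu_X$ is
an inner product on $\cP_{k-1}$. Thus there is a unique $P_Qf\in\cP_{k-1}$
such that
\[
\int_{3Q}(f-P_Qf)P\,d\mu_X=0\qquad\text{for all }P\in\cP_{k-1}.
\]
The map $P_Q$ is linear and fixes every element of $\cP_{k-1}$. Moreover,
\[
\max_{3Q}|P_Qf|^2\le c\fint_{3Q}(P_Qf)^2\,d\mu_X
=c\fint_{3Q}f\,P_Qf\,d\mu_X,
\]
so that $\max_{3Q}|P_Qf|\le c\fint_{3Q}|f|\,d\mu_X$. Apply this to $f-P$. By
scaling and the equivalence of norms on $\cP_{k-1}$, we obtain for every
multi-index $\beta$
\begin{equation}\label{projection}
\max_{3Q}|\partial^\beta(P_Qf-P)|\le c2^{j|\beta|}\fint_{3Q}|f-P|\,d\mu_X,
\qquad P\in\cP_{k-1}.
\end{equation}

\subsection{Constructing the series}
Mollify $\chi_{[0,1]^n}$, then translate and dilate. This gives smooth
functions $\varphi_Q\ge0$, indexed by the dyadic cubes, such that
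\[
\operatorname{supp}\varphi_Q\subset2Q,\qquad
|\partial^\beta\varphi_Q|\le c_\beta\,\ell(Q)^{-|\beta|},\qquad
\sum_{Q\in\cD_j}\varphi_Q=1.
\]
The terms of the series are
\begin{equation}\label{series}
\begin{split}
g_0&:=\sum_{Q\in\cF_0}\varphi_QP_Qf,\\
g_j&:=\sum_{Q\in\cF_j}\,\sum_{R\in\cF_{j-1}}
\varphi_Q\varphi_R\,(P_Qf-P_Rf),\qquad j\ge1.
\end{split}
\end{equation}
To measure their size, let $k(0)=0$ and $k(j)=k$ for $j\ge1$, and put
\[
e_Q:=\cE_{k(j)}(f,Q^*)_{L^1(X)}\quad\text{for }Q\in\cF_j,\qquad
a_j:=\sum_{Q\in\cF_j}e_Q\chi_{Q^*}.
\]
If $Q\in\cF_j$ and $x\in Q^*$, then $Q^*\subset Q_x^j$. So \eqref{size} and
bounded overlap give
\begin{equation}\label{a_point}
a_j(x)\le c2^{jd_X}\inf_{P\in\cP_{k(j)-1}}\int_{Q_x^j}|f-P|\,d\mu_X,
\qquad x\in\R^n.
\end{equation}
For $x\in X$ the right side is at most $c\,\cE_{k(j)}(f,Q_x^j)_{L^1(X)}$.
Bounded overlap also shows that, for every admissible $Y$,
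\begin{equation}\label{a_norm}
\sum_{Q\in\cF_j}e_Q^p\,\mu_Y(Q^*)\le\|a_j\|_{L^p(Y)}^p
\le c\sum_{Q\in\cF_j}e_Q^p\,\mu_Y(Q^*).
\end{equation}

\subsection{Local approximations of the sum}
For $m\in\N$, let
\[
h_{m,j}:=\sum_i\min\{1,2^{(i-j)m}\}\,a_i.
\]
If $0<t<m$, then the numbers $\gamma_l:=2^{lt}\min\{1,2^{-lm}\}$ satisfy
\begin{equation}\label{convolution}
2^{jt}h_{m,j}=\sum_i\gamma_{j-i}\,2^{it}a_i,\qquad
\sum_{l\in\Z}\gamma_l<\infty.
\end{equation}

\begin{lem}\label{pointwise}
Let $x\in\R^n$, $j\ge0$ and $m\in\N$. Let $\pi\in\cP_{m-1}$ be the Taylor
polynomial of $\sum_{i\le j-3}g_i$ at $x$. Then
\[
|Tf(y)-\pi(y)|\le c\,h_{m,j}(y)
\]
at every point $y\in Q_x^j$ where the series converges.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{derivative}
|\partial^\beta g_i|\le c2^{i|\beta|}\sum_{Q\in\cF_i}e_Q\chi_{2Q},
\qquad|\beta|\le m.
\end{equation}
Let $i\ge1$. The product $\varphi_Q\varphi_R$ in the definition of $g_i$ is
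supported in $2Q\cap2R$. For a given $Q$, this set is non-empty for at most
$c$ cubes $R$, and these satisfy $3R\subset12Q\subset Q^*$. Apply
\eqref{projection} to $Q$ and to $R$ with the same $P$, use \eqref{size}, and
take the infimum over $P$. The result is
\[
|\partial^\beta(P_Qf-P_Rf)|\le c2^{i|\beta|}e_Q\qquad\text{on }2Q\cap2R,
\]
and Leibniz's rule gives \eqref{derivative}. For $i=0$, use
\eqref{projection} with $P=0$.

The terms of $Tf(y)$ with $i\ge j-2$ are estimated by $|g_i(y)|\le ca_i(y)$.
Let $i\le j-3$. If $Q\in\cF_i$ and $2Q$ meets $Q_x^j$, then
$Q_x^j\subset Q^*$, because $2^{-i-4}+2^{1-j}<2^{-i-1}$. Hence, by
\eqref{derivative}, the derivatives of $g_i$ of order $m$ are bounded by
$c2^{im}a_i(y)$ on all of $Q_x^j$. By Taylor's formula, $g_i$ differs at $y$
from its Taylor polynomial at $x$ by at most $c2^{(i-j)m}a_i(y)$. Summation
over $i$ completes the proof.
\end{proof}

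\subsection{Norm estimates}\label{norm_sec}

\begin{proof}[Proof of Theorem \ref{transfer}]
i) The function $g_j$ vanishes outside the $c2^{-j}$-neighborhood of $X$, so
the series is locally finite in $\R^n\setminus X$. On $X$ we have
$\sum_{Q\in\cF_j}\varphi_Q=1$ for every $j$. Thus the series telescopes:
\[
g_0+\dots+g_j=\sum_{Q\in\cF_j}\varphi_QP_Qf\qquad\text{on }X.
\]
By \eqref{projection} with the constant $P=f(x)$ and by \eqref{size}, the
value of this sum at $x\in X$ differs from $f(x)$ by at most
$c\,\omega_j(x)$. Now use \eqref{lebesgue}.

ii) The claim is the combination of the inequalities
\begin{align}
\big\|\big(2^{it}\|a_i\|_{L^p(Y)}\big)_i\big\|_{\ell^q}
&\le c\|f\|_{B^{s,k,1}_{pq}(X)},\label{analysis}\\
\|Tf\|_{B^{t,m,u}_{pq}(Y)}
&\le c\big\|\big(2^{it}\|a_i\|_{L^p(Y)}\big)_i\big\|_{\ell^q}.
\label{synthesis}
\end{align}

For $Q\in\cF_i$ we have $\mu_Y(Q^*)\le c2^{i(d_X-d_Y)}\mu_X(Q^*)$. Hence
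\eqref{a_norm} gives $2^{it}\|a_i\|_{L^p(Y)}\le c2^{is}\|a_i\|_{L^p(X)}$.
Then \eqref{analysis} follows from \eqref{a_point}, together with
\eqref{average} for the term $i=0$.

Suppose that the right side of \eqref{synthesis} is finite. Since $t>0$ and
$|g_i|\le ca_i$, it dominates $\sum_i\|g_i\|_{L^p(Y)}$. So the series
converges $\mu_Y$-a.e., and $\|Tf\|_{L^p(Y)}$ has the required bound. For
$x\in Y$, Lemma \ref{pointwise} gives
\begin{equation}\label{local}
\cE_m(Tf,Q_x^j)_{L^u(Y)}\le c\,\cE_0(h_{m,j},Q_x^j)_{L^u(Y)}.
\end{equation}
By \eqref{average}, with both sets equal to $Y$, and by \eqref{convolution},
\[
2^{jt}\big\|\cE_m(Tf,Q(\cdot,2^{-j}))_{L^u(Y)}\big\|_{L^p(Y)}
\le c\sum_i\gamma_{j-i}\,2^{it}\|a_i\|_{L^p(Y)}.
\]
Convolution with a summable sequence is bounded on $\ell^q$, and
\eqref{synthesis} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Let $k,m>s$ and $u,v\in[1,p]$. Theorem \ref{transfer} with $Y=X$ and
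H\"older's inequality give
\[
\|f\|_{B^{s,m,u}_{pq}(X)}=\|T_{k,X}f\|_{B^{s,m,u}_{pq}(X)}
\le c\|f\|_{B^{s,k,1}_{pq}(X)}\le c\|f\|_{B^{s,k,v}_{pq}(X)}.\qedhere
\]
\end{proof}

\section{Restriction theorems}\label{restr_sec}

The \emph{trace} of $f\in L^1_{\rm loc}(\R^n)$ is
\[
f|_S(x):=\lim_{r\to0}\fint_{Q(x,r)}f(y)\,dy,
\]
at the points $x\in S$ where the limit exists. We abbreviate
$A_jh(x):=\fint_{Q_x^j}h(y)\,dy$. The following criterion identifies the
trace, both here and in Section \ref{ext_sec}.

\begin{lem}\label{criterion}
Let $X=\R^n$ or $X=S$, and let $f\in L^1_{\rm loc}(X)$. Suppose that the
series $Tf$ converges at $x\in S$ and that $A_jh_{1,j}(x)\to0$ as
$j\to\infty$. Then $(Tf)|_S(x)=Tf(x)$.
\end{lem}

\begin{proof}
The series converges Lebesgue almost everywhere, by Theorem \ref{transfer}~i)
and the fact that $|S|=0$. By Lemma \ref{pointwise} with $m=1$,
\[
\fint_{Q_x^j}|Tf(y)-Tf(x)|\,dy
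\le cA_jh_{1,j}(x)+\Big|\sum_{i\ge j-2}g_i(x)\Big|\longrightarrow0.
\]
For $2^{-j-1}<r\le2^{-j}$, the corresponding mean over $Q(x,r)$ is at most
$2^n$ times the left side.
\end{proof}

\subsection{Besov spaces}

\begin{thm}\label{restrB}
Let $k\in\N$, $\theta<\alpha<k$ and $f\in B^\alpha_{pq}(\R^n)$. Then $f|_S$
exists $\cH^d$-a.e.\ on $S$, and
\[
\|f|_S\|_{B^{\alpha-\theta,k,u}_{pq}(S)}
\le c\|f\|_{B^{\alpha,k,1}_{pq}(\R^n)}.
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{transfer} with $X=\R^n$, $Y=S$, $m=k$ and
$t=\alpha-\theta$. The series $Tf$ converges $\mu_S$-a.e., and its sum
satisfies the stated estimate. It remains to show that
\begin{equation}\label{identify}
f|_S=Tf\qquad\mu_S\text{-a.e.}
\end{equation}
By \eqref{analysis} with $Y=\R^n$, we have $\|a_i\|_p=O(2^{-i\alpha})$. Use
\eqref{average}, and then \eqref{convolution} with $t=\theta$ and $m=1$:
\[
\sum_j\|A_jh_{1,j}\|_{L^p(S)}\le c\sum_j2^{j\theta}\|h_{1,j}\|_p
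\le c\sum_i2^{i\theta}\|a_i\|_p<\infty.
\]
Thus $A_jh_{1,j}\to0$ at $\mu_S$-almost every point. Since $Tf=f$ Lebesgue
almost everywhere, Lemma \ref{criterion} gives \eqref{identify}.
\end{proof}

\subsection{Triebel--Lizorkin spaces}

\begin{thm}\label{restrF}
Let $k\in\N$, $\theta<\alpha<k$ and $f\in F^\alpha_{pq}(\R^n)$. Then $f|_S$
exists $\cH^d$-a.e.\ on $S$, and
\[
\|f|_S\|_{B^{\alpha-\theta,k,u}_{pp}(S)}
\le c\|f\|_{F^{\alpha,k}_{pq}(\R^n)}.
\]
\end{thm}

\begin{proof}
Let $X=\R^n$. By \eqref{nested} we have $f\in B^\alpha_{p\infty}(\R^n)$, so
\eqref{identify} holds. Put $G:=\sup_i2^{i\alpha}a_i$. By \eqref{a_point},
and \eqref{average} for $i=0$,
\[
\|G\|_p\le c\|f\|_{F^{\alpha,k}_{p\infty}(\R^n)}
\le c\|f\|_{F^{\alpha,k}_{pq}(\R^n)}.
\]
For $Q\in\cF_i$ we have $2^{i\alpha}e_Q\le\inf_QG$. Hence, by \eqref{a_norm}
and Lemma \ref{carleson} applied to $G^p$,
\[
\sum_i2^{i(\alpha-\theta)p}\|a_i\|_{L^p(S)}^p
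\le c\sum_i\sum_{Q\in\cF_i}w_Q(2^{i\alpha}e_Q)^p\le c\|G\|_p^p.
\]
Now apply \eqref{synthesis} with $Y=S$, $m=k$, $t=\alpha-\theta$ and $q=p$.
\end{proof}

\section{Extension theorems}\label{ext_sec}

\subsection{Extension operator}
In this section $X=S$. For $k\in\N$, the extension operator is
\[
\Ext_kf:=T_{k,S}f.
\]
It is linear and does not depend on $\alpha$, $p$, $q$ or $u$.

\begin{prop}\label{inverse}
If $f\in L^1_{\rm loc}(S)$, then $\Ext_kf\in L^1_{\rm loc}(\R^n)$ and
\[
(\Ext_kf)|_S=f\qquad\cH^d\text{-a.e.\ on }S.
\]
\end{prop}

\begin{proof}
Let $\lambda\in\R$, with $\lambda=0$ if $i=0$. Take $P=\lambda$ in the bound
\eqref{a_point} for $a_i$, and average over $Q_x^j$. Fubini's theorem gives,
for all $x\in\R^n$,
\begin{equation}\label{fubini}
A_ja_i(x)\le c2^{id}\min\{1,2^{(j-i)n}\}
\int_{Q(x,2^{-i}+2^{-j})}|f-\lambda|\,d\mu_S.
\end{equation}
The case $j=0$, $\lambda=0$ shows that $\sum_iA_0a_i(x)<\infty$, because
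$d<n$. So $\Ext_kf$ is locally integrable.

Let $x\in S$ satisfy $\omega_j(x)\to0$ and $Tf(x)=f(x)$; almost every point
of $S$ does. With $\lambda=f(x)$, the right side of \eqref{fubini} is at most
$c\,\omega_{i-1}(x)$ if $1\le i\le j$, and at most
$c2^{(j-i)(n-d)}\omega_{j-1}(x)$ if $i>j\ge1$. Therefore, for $j\ge1$,
\[
A_jh_{1,j}(x)\le c2^{-j}\int_{Q(x,2)}|f|\,d\mu_S
+c\sum_{i=1}^j2^{i-j}\omega_{i-1}(x)+c\,\omega_{j-1}(x).
\]
This tends to zero as $j\to\infty$, and Lemma \ref{criterion} applies.
\end{proof}

\subsection{Besov spaces}

\begin{thm}\label{extB}
Let $k\in\N$ and $0<\alpha<k$. Every $f\in L^p(S)$ satisfies
\[
\|\Ext_kf\|_{B^{\alpha,k,u}_{pq}(\R^n)}
\le c\|f\|_{B^{\alpha-\theta,k,1}_{pq}(S)}.
\]
\end{thm}

\begin{proof}
This is Theorem \ref{transfer}~ii) with $X=S$, $Y=\R^n$, $m=k$ and
$t=\alpha$.
\end{proof}

\subsection{Triebel--Lizorkin spaces}

\begin{thm}\label{extF}
Let $k\in\N$ and $0<\alpha<k$. Every $f\in L^p(S)$ satisfies
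\[
\|\Ext_kf\|_{F^{\alpha,k}_{pq}(\R^n)}
\le c\|f\|_{B^{\alpha-\theta,k,1}_{pp}(S)}.
\]
\end{thm}

We use duality and the non-centered Hardy--Littlewood maximal operator $M$
over cubes, which is bounded on $L^{p'}(\R^n)$ for $1<p'<\infty$. This
standard device also appears in \cite[Section 2.4]{IV}.

\begin{proof}
By \eqref{nested} we may take $q=1$. For $p=1$ the claim is then Theorem
\ref{extB}, by Fubini's theorem. Let $p>1$ and $p'=p/(p-1)$. Theorem
\ref{extB} bounds $\|\Ext_kf\|_p$. By \eqref{local} and \eqref{convolution},
with $Y=\R^n$, $u=1$, $m=k$ and $t=\alpha$,
\[
H:=\sum_j2^{j\alpha}\cE_k(\Ext_kf,Q(\cdot,2^{-j}))_{L^1(\R^n)}
\le c\sum_{i,j}\gamma_{j-i}\sum_{Q\in\cF_i}2^{i\alpha}e_Q\,A_j\chi_{Q^*}.
\]
We have to estimate $\|H\|_p$. For $Q\in\cF_i$, let $K$ be the concentric
cube of side length $2^{-i}+2^{1-j}$. The function $A_j\chi_{Q^*}$ vanishes
outside $K$, and
\[
A_j\chi_{Q^*}(x)\le\frac{|Q^*|}{\max\{|Q^*|,|Q_x^j|\}}\le c\frac{|Q|}{|K|}.
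\]
Let $\psi\ge0$ and $\|\psi\|_{p'}\le1$. Since $Q\subset K$, it follows that
\[
\int\psi\,A_j\chi_{Q^*}\,dx\le c|Q|\fint_K\psi\,dx\le c|Q|\inf_QM\psi
\qquad\text{for all }j.
\]
Sum over $j$ and apply H\"older's inequality:
\begin{align*}
\int H\psi\,dx
&\le c\sum_i\sum_{Q\in\cF_i}|Q|\,2^{i\alpha}e_Q\inf_QM\psi\\
&\le c\bigg(\sum_i\sum_{Q\in\cF_i}|Q|(2^{i\alpha}e_Q)^p\bigg)^{1/p}
\bigg(\sum_i\sum_{Q\in\cF_i}|Q|\inf_Q(M\psi)^{p'}\bigg)^{1/p'}.
\end{align*}
By \eqref{a_norm} and \eqref{analysis} with $Y=\R^n$, the first factor is at
most $c\|f\|_{B^{\alpha-\theta,k,1}_{pp}(S)}$. By \eqref{size} we have
$|Q|\le cw_Q$ for $Q\in\cF_i$, so Lemma \ref{carleson} bounds the second
factor by $c\|M\psi\|_{p'}\le c$. Taking the supremum over $\psi$ finishes
the proof.
\end{proof}

\section{Remark on the range of parameters}\label{rem_sec}

Theorems \ref{restrB}, \ref{restrF}, \ref{extB}, \ref{extF} and Proposition
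\ref{inverse} together prove \eqref{main}. The Besov norms increase with
$u$, so these four theorems contain Theorems 4.1, 4.8, 6.1 and 6.7 of
\cite{IV}, respectively, in the numbering of the arXiv version. This includes
the range $0<\alpha\le(n-d)/p$ of the two extension estimates. Theorem
\ref{equiv} contains Theorem 3.6 of \cite{IV}. The proofs above also cover
$q=\infty$ for Besov spaces and $p=1$ for Triebel--Lizorkin spaces, which
those statements leave out.

\end{document}
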